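\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\IPr}{\mathrm{IP}_{\mathrm{rat}}}
\newcommand{\Krat}{K_{\mathrm{rat}}}
\newcommand{\mps}{(X,\mathcal{B},\mu,T)}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\title[Large intersections along IP sets without nilmanifolds]
{Large polynomial intersections along rational $\IP$ sets without nilmanifolds}
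\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holikov and Shalom showed that, for rationally independent polynomials vanishing
at zero, the set of large intersection times has positive lower density in every
$\IP$ with rational spectrum. We give a short proof that relies only on the
classical theory of isometric extensions. It uses no uniformity seminorms, no
Host--Kra factors and no equidistribution on nilmanifolds. The same argument shows
that the rational Kronecker factor is characteristic even when one of the
polynomials is linear (see Theorem~\ref{char}), which confirms a conjecture of
theirs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on large intersections}
Furstenberg's multiple recurrence theorem \cite{Fu77} says that a set $A$ of
positive measure returns to itself along arithmetic progressions of every length.
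One may ask whether the returns can be nearly as large as they would be for
independent sets. Bergelson, Host and Kra \cite{BHK} proved this for progressions
of length three and four in ergodic systems, and disproved it for longer ones.
Polynomials behave better. Integer-valued polynomials $p_1,\dots,p_k$ are
\emph{rationally independent} if $1,p_1,\dots,p_k$ are linearly independent over
$\mathbb{Q}$.

\begin{thm}[Frantzikinakis--Kra \cite{FK06}]\label{FK}
Let $\mps$ be an invertible measure preserving system, let $\mu(A)>0$, and let
$p_1,\dots,p_k$ be rationally independent integer-valued polynomials with
$p_i(0)=0$. For every $\varepsilon>0$ the set
\begin{equation}\label{S}
S_\varepsilon=\left\{n\in\N:\mu\big(A\cap T^{p_1(n)}A\cap\dots\cap T^{p_k(n)}A\big)
>\mu(A)^{k+1}-\varepsilon\right\}
\end{equation}
is syndetic.
\end{thm}

\subsection{Recurrence along $\IP$ sets}
An $\IP$ consists of the finite sums of a sequence of natural numbers. If we ask
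only that the intersection in \eqref{S} have positive measure, then suitable times
can be found in every $\IP$, by Bergelson and McCutcheon \cite{BM}. Bergelson and
Zelada \cite{BZ} showed that for $k\ge2$ the set $S_\varepsilon$ itself can miss an
$\IP$. Kra and Shalom \cite{KS} introduced the $\IP$s with \emph{rational spectrum}
(Definition~\ref{spec}), such as the one generated by the powers of $10$, and
studied linear patterns along them. The polynomial case is the main theorem of
Holikov and Shalom.

\begin{thm}[Large intersections along rational IPs {\cite[Theorem 1.7]{HS}}]\label{main}
Under the hypotheses of Theorem~\ref{FK}, the set $S_\varepsilon$ has positive
lower $\IPr$-density.
\end{thm}

The proof in \cite{HS} reduces the problem to a theorem of Kra and Shalom on linear
averages \cite{KS}. It passes to nilsystems by the Host--Kra structure theorem
\cite{HK}, develops an $\IP$ version of Leibman's equidistribution theory
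\cite{Le}, and identifies the orbit closures by a theorem of Frantzikinakis and Kra
\cite{FK05}.

\subsection{Main results}
We prove Theorem~\ref{main} without any of these four ingredients, and without
Theorem~\ref{FK}. From the structure theory of ergodic systems we import only the
classical facts listed in Section~\ref{facts}. Theorem~\ref{main} follows quickly
from the next statement, in which $F_N$ is the multiset of subset sums of the first
$N$ generators.

\begin{thm}[The rational Kronecker factor is characteristic]\label{char}
Let $\mps$ be an invertible system, let $p_1,\dots,p_k$ be rationally independent
integer-valued polynomials, and let $\psi:\Z\to\C$ be periodic. If
$f_1,\dots,f_k\in L^\infty(X)$ and $E(f_j\mid\Krat(X))=0$ for some $j$, then for
every generating sequence with rational spectrum,
$$
\lim_{N\to\infty}\Big\|\E_{n\in F_N}\psi(n)\prod_{i=1}^kT^{p_i(n)}f_i\Big\|_2=0 .
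$$
\end{thm}

In \cite{HS} all the $p_i$ are required to be nonlinear. Since $\Krat(X)$ is
contained in the first Host--Kra factor, Theorem~\ref{char} confirms
\cite[Conjecture 1.9]{HS}.

The proof has three steps. A PET induction reduces to distal systems
(Section~\ref{secPET}). In a distal system it suffices to show that certain
relatively independent joinings over the Kronecker factor are ergodic
(Sections~\ref{secpair} and~\ref{secchar}). A failure of ergodicity gives a linear
relation among translates of circle-valued cocycles, and we show that such a
relation has only trivial solutions (Section~\ref{seccoc}).

The route through isometric extensions and Mackey groups is that of Furstenberg and
Weiss \cite{FW} for the pair $n,n^2$. PET induction is due to Bergelson
\cite{Be}, and its relative form to Bergelson and Leibman \cite{BL}. The van der
Corput inequality and polynomial equidistribution along $\IP$s appear in \cite{KS}.
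Section~\ref{secapp} follows \cite{FK06,HS}. Frantzikinakis \cite{Fr} found another
way to avoid nilmanifolds, for Ces\`aro averages. His criterion takes seminorm
estimates as a hypothesis, and its version for the rational Kronecker factor relies
on \cite{HK}.

\subsection{An open question}
We do not recover the results of \cite{HS} on nilmanifolds or on dependent
polynomials, nor those of \cite{KS} on linear patterns. In particular,
Lemma~\ref{dominant} needs nonlinear differences.

\begin{question}
Can the method be adapted to the iterates $n,2n,\dots,kn$ along an arbitrary $\IP$
with rational spectrum?
\end{question}

\section{Preliminaries}

\subsection{Systems, factors and joinings}\label{facts}
A \emph{system} is an invertible measure preserving transformation of a standard
probability space. We write $Tf=f\circ T$, $\Delta_hf=T^hf\cdot\overline f$ and
$e(\beta)=e^{2\pi i\beta}$. The factor $\Krat(X)$ is generated by the functions
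that are $T^r$-invariant for some $r\ge1$.

Let $X$ be an ergodic extension of a rotation $y\mapsto y+\alpha$ on a compact
abelian group $Z$, and disintegrate $\mu=\int_Z\mu_y\,dy$. Each $z\in Z^r$
determines a self-joining of $X$,
$$
\mu_z=\int_Z\mu_{y+z_1}\times\dots\times\mu_{y+z_r}\,dy .
$$
An \emph{isometric extension} of a system $X'$ is a skew product
$X'\times_\rho G/L$ with $G$ compact metrizable, carrying the product measure. In
the following standard facts $X$ is ergodic and $Z$ is its Kronecker factor; see
\cite{Gl} for a general account.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{FZ} (Furstenberg--Zimmer \cite{Fu77,Zi}.) There is a factor $Y$ of $X$,
the \emph{maximal distal factor}, obtained from $Z$ by a countable transfinite
sequence of isometric extensions and inverse limits, such that
$\E_{h\le H}\|E(\Delta_hf\mid Y)\|_2^2\to0$ whenever $f\in L^\infty(X)$ and
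$E(f\mid Y)=0$.
\item\label{lift} (Furstenberg; see \cite[Chapter 3]{Gl}.) If an isometric
extension is ergodic, then its measure is the only invariant lift of the measure on
the base. (Smoothing a lift along the fibers by a $G$-invariant kernel makes it
absolutely continuous, hence equal to the product measure. Now shrink the kernel.)
\item\label{inv} (Furstenberg \cite[\S7]{Fu77}.) Let $X^+$ be the largest factor of
$X$ that is an isometric extension of $Z$. Every invariant function of
$(X^r,\mu_z)$ is measurable with respect to $(X^+)^r$.
\item\label{normal} (Furstenberg--Weiss \cite{FW}; see also \cite[\S5]{ABB}.) Every
ergodic system is a factor of an ergodic \emph{normal} system, that is, one for
which $X^+$ is a group extension $Z\times_\rho G$.
\item\label{Mackey} (Mackey; see \cite[Chapter 3]{Gl}.) A compact group extension
of an ergodic system is non-ergodic if and only if its cocycle is cohomologous to
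one with values in a proper closed subgroup.
\end{enumerate}

\subsection{Averages along rational IPs}
Given natural numbers $n_1,n_2,\dots$, let $F_N^M$ be the multiset of the
$2^{N-M}$ subset sums of $n_{M+1},\dots,n_N$, and put $F_N=F_N^0$. Averages count
multiplicity. Thus a random element of $F_N$ is the sum of independent random
elements of $F_M$ and $F_N^M$.

\begin{dfn}\label{spec}
The sequence $(n_l)$ has \emph{rational spectrum} if for all $M\ge0$ and all
irrational $\beta$,
\begin{equation}\label{rat}
\E_{n\in F_N^M}e(n\beta)=\prod_{M<l\le N}\frac{1+e(n_l\beta)}2
\xrightarrow[N\to\infty]{}0 .
\end{equation}
A set $S\subseteq\N$ has \emph{positive lower $\IPr$-density} if
$\liminf_N\E_{n\in F_N}\ind S(n)>0$ for every such sequence.
\end{dfn}

In \cite{HS} the indices range over intervals $[M,a_N]$ with $a_N$ increasing. This
gives the same notion, because tails of $(n_l)$ again have rational spectrum. From
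now on $(n_l)$ has rational spectrum. By Fourier inversion, \eqref{rat} and
dominated convergence,
\begin{equation}\label{spread}
\sup_{b\in\Z}\E_{n\in F_N^M}\ind{n=b}
\le\int_0^1\big|\E_{n\in F_N^M}e(n\beta)\big|\,d\beta\xrightarrow[N\to\infty]{}0 .
\end{equation}

\begin{lemma}[Weyl's inequality along an IP]\label{weyl}
Let $r\ge1$ and $\delta>0$, and let $\sigma$ be a finite measure on $\R/\Z$ with no
rational atoms. There is a bounded random integer $u$ such that
$W(\beta)=\E_ue(u\beta)$ satisfies $\int W\,d\sigma<\delta$ and, for all large $N$,
$$
\big|\E_{n\in F_N}e(q(n))\big|^{2^r}\le W(q^{(r)})
\qquad\text{for every $q\in\R[x]$ of degree at most $r$.}
$$
Consequently, $\E_{n\in F_N}\psi(n)e(q(n))\to0$ if $\psi$ is periodic and $q-q(0)$
has an irrational coefficient.
\end{lemma}

\begin{proof}
Write $n=m_1+\dots+m_r+n'$, where $m_1,\dots,m_r$ come from $r$ consecutive finite
blocks of generators. Applying Cauchy--Schwarz once in each $m_i$ gives the
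inequality with $u=\prod_i(m_i-m_i')$, where $m_i'$ is an independent copy of
$m_i$. With $u'=\prod_{i<r}(m_i-m_i')$ we have
$W(\beta)=\E_{u'}|\E_{m_r}e(u'm_r\beta)|^2$. By \eqref{spread}, the first $r-1$
blocks can be chosen so that $\mathbb P(u'=0)$ is as small as we wish. As the last
block grows, $W(\beta)\to\mathbb P(u'=0)$ for every irrational $\beta$, and
dominated convergence applies.

For the last assertion, absorb the rational terms of $q$ into $\psi$ and expand
$\psi$ in linear phases. This reduces to $\psi=1$ and an irrational leading
coefficient. Take $r=\deg q$ and let $\sigma$ be the point mass at $q^{(r)}$.
\end{proof}

\subsection{Limit distributions in a rotation}\label{laws}
Fix rationally independent $p_1,\dots,p_k$ and an ergodic rotation $(Z,\alpha)$.
Let $Z^\circ$ be the identity component of $Z$. Let $\PP$ be the group of
integer-valued polynomials in $x$ of degree at most $d=\max_i\deg p_i$, and let
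$\Omega$ be the compact space of homomorphisms $\phi:\PP\to Z$ with
$\phi(1)=\alpha$. Define
$$
\phi_n(q)=q(n)\alpha,\qquad (\tau^m\phi)(q)=\phi\big(q(x+m)\big),
\qquad\text{so that }\tau^m\phi_n=\phi_{n+m}.
$$
A \emph{limit law} $\Theta$ is a weak limit, along a subsequence of $N$, of the
distribution of $\phi_n$ for $n\in F_N$. We write $t=\phi(x)$, and $\theta$ for the
distribution of $t$ under $\Theta$.

\begin{lemma}\label{law}
Every limit law $\Theta$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The distribution of $(\phi(p_1),\dots,\phi(p_k))$ is invariant under
translation by $(Z^\circ)^k$.
\item If $\Sigma\subseteq\Omega$ is Borel, then almost every $\phi\in\Sigma$ has
$\tau^m\phi\in\Sigma$ for infinitely many $m\in\Z$.
\item If $B\subseteq Z$ is Borel and $B+\alpha=B$, then $\theta(B)\in\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\chi_i$ be characters of $Z$ with $\chi_i(\alpha)=e(\beta_i)$. The
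corresponding Fourier coefficient is a limit of
$\E_{n\in F_N}e(\sum_i\beta_ip_i(n))$. By independence and Lemma~\ref{weyl}, it
vanishes unless all $\beta_i$ are rational. In that case all $\chi_i$ have finite
order and are trivial on $Z^\circ$.

(ii) For each $M$, passing to a further subsequence gives
$\Theta=\E_{m\in F_M}\tau^m_*\Theta_M$, where $\Theta_M$ is a limit law for
$F_N^M$. Let $\Sigma_K$ be the set of $\phi\in\Sigma$ with at most $K$ returns.
Every $\tau$-orbit visits $\Sigma_K$ at most $K$ times. Hence
$\Theta(\Sigma_K)\le K\sup_b\E_{m\in F_M}\ind{m=b}$, which tends to $0$ by
\eqref{spread}.

(iii) Likewise $\theta=\nu_M*\theta_M$, where $\nu_M$ is the distribution of
$m\alpha$ for $m\in F_M$. Since $B$ is invariant,
$\ind B\theta=\nu_M*(\ind B\theta_M)$ and $\theta_M(B)=\theta(B)$. Let $\chi$ be a
character. By \eqref{rat} if $\chi$ has infinite order, and directly otherwise,
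either $\widehat{\nu_M}(\chi)\to0$ or $\chi(n_l\alpha)=1$ for all large $l$. In the
second case $\chi=1$ holds $\theta_M$-almost everywhere for large $M$. In both
cases $\widehat{\ind B\theta}(\chi)=\theta(B)\widehat\theta(\chi)$. So
$\ind B\theta=\theta(B)\theta$, and $\theta(B)=\theta(B)^2$.
\end{proof}

\section{Reduction to the distal factor}\label{secPET}

\begin{prop}[The distal factor is characteristic]\label{PET}
Let $X$ be ergodic with maximal distal factor $Y$. Let $q_1,\dots,q_r$ be
nonconstant integer-valued polynomials with nonconstant pairwise differences. If
$|f_i|\le1$ and $E(f_j\mid Y)=0$ for some $j$, then
$\|\E_{n\in F_N}\psi(n)\prod_iT^{q_i(n)}f_i\|_2\to0$ for every $\psi:\Z\to\C$ with
$|\psi|\le1$.
\end{prop}

\begin{proof}
The \emph{weight} of the family lists the number of distinct leading coefficients
in each degree. Weights are well ordered lexicographically, starting from the top
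degree. We induct on the weight, for all generating sequences at once.

If the proposition holds for a family, then for all functions bounded by $1$,
\begin{equation}\label{corr}
\limsup_{N\to\infty}\E_{n\in F_N}\Big|\int f_0\prod_{i=1}^rT^{q_i(n)}f_i\,d\mu\Big|
\le\min_{0\le i\le r}\|E(f_i\mid Y)\|_2 .
\end{equation}
Indeed, taking $\psi$ to be a suitable phase shows that $f_1,\dots,f_r$ may be
replaced by their conditional expectations, and then so may $f_0$. For the empty
family \eqref{corr} is trivial.

Let $q_1$ have the least degree, and put $\Pi_n=\prod_iT^{q_i(n)}f_i$. By
Cauchy--Schwarz, for $N\ge M$,
\begin{equation}\label{vdc}
\big\|\E_{n\in F_N}\psi(n)\Pi_n\big\|_2^2
\le\E_{m,m'\in F_M}\E_{n\in F_N^M}|\inner{\Pi_{n+m}}{\Pi_{n+m'}}| .
\end{equation}
If $q_i$ is linear with slope $a_i$, combine its two factors in the inner product
into $T^{q_i(n+m')}\Delta_{a_i(m-m')}f_i$. The remaining iterates $q_i(n+m)$ and
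$q_i(n+m')$ have nonconstant pairwise differences unless $m-m'$ lies in a fixed
finite set, as one sees from their two highest coefficients. By \eqref{spread},
these exceptional pairs are negligible as $M\to\infty$.

For any other pair, subtract $q_1(n+m')$ from every iterate. One iterate becomes
$0$. The others form a family of smaller weight, since a leading coefficient is
lost in degree $\deg q_1$ and nothing changes in higher degrees. Apply \eqref{corr}
to this family and the generators $(n_l)_{l>M}$. If $q_j$ is nonlinear, the inner
average in \eqref{vdc} tends to $0$. If $q_j$ is linear, its upper limit is at most
$\gamma(a_j(m-m'))^{1/2}$, where $\gamma(h)=\|E(\Delta_hf_j\mid Y)\|_2^2$.

Now $\gamma(h)=\int e(h\beta)\,d\sigma(\beta)$, where $\sigma$ is the spectral
measure of $f_j\otimes\overline{f_j}$ on $X\times_YX$. This measure is continuous
by \ref{FZ} and Wiener's lemma. Hence, by \eqref{rat},
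\[
\E_{m,m'\in F_M}\gamma(a_j(m-m'))
=\int\big|\E_{m\in F_M}e(a_jm\beta)\big|^2d\sigma(\beta)
\xrightarrow[M\to\infty]{}0 .\qedhere
\]
\end{proof}

\section{Invariant functions of twofold joinings}\label{secpair}

In this section and the next, $(Z,\alpha)$ and $\Theta$ are as in
Section~\ref{laws}.

\begin{lemma}\label{pair}
Let $X$ be an ergodic extension of $Z$, let $z\in Z$, and let $q\in\PP$ be
nonconstant. Let $f,g\in L^\infty(X)$, with $f$ orthogonal to all eigenfunctions.
Then for $\Theta$-almost every $\phi$, the function $g\otimes f$ is orthogonal to
the invariant functions of $\mu_{(z,\phi(q))}$. In particular, if $Z$ is the
Kronecker factor of $X$, then $\mu_{(z,\phi(q))}$ is almost surely ergodic.
\end{lemma}

\begin{proof}
Assume $|f|,|g|\le1$. Let $J$ be the $\Theta$-integral of the squared norm of the
projection of $g\otimes f$ to the invariant functions. By the mean ergodic theorem,
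\begin{align*}
J&=\lim_{H\to\infty}\E_{h\le H}\int_\Omega\int_Z
E(\Delta_hg\mid Z)(y+z)\,E(\Delta_hf\mid Z)(y+\phi(q))\,dy\,d\Theta(\phi)\\
&\le\limsup_{H\to\infty}\E_{h\le H}\limsup_{N\to\infty}
\big\|\E_{n\in F_N}T^{q(n)}\Delta_hf\big\|_2 .
\end{align*}
Put $r=\deg q$ and $a=q^{(r)}\in\Z\setminus\{0\}$. The spectral measure of $f$ is
continuous, so $|\inner{T^{au}f}f|^2=\int e(u\beta)\,d\sigma(\beta)$ for some
continuous measure $\sigma$. Given $\delta>0$, take $u$ and $W$ from
Lemma~\ref{weyl}. The spectral theorem and Jensen's inequality give
$$
J^{2^r}\le\lim_{H\to\infty}\E_{h\le H}\E_u\inner{T^{au}\Delta_hf}{\Delta_hf}
=\E_u\lim_{H\to\infty}\E_{h\le H}\inner{T^h\Delta_{au}f}{\Delta_{au}f}.
$$
By ergodicity the right side is
$\E_u|\inner{T^{au}f}f|^2=\int W\,d\sigma<\delta$. So $J=0$.

If $Z$ is the Kronecker factor, apply this to countable dense families of $g$ and
of $f\perp L^2(Z)$. Almost surely, every invariant function depends only on the
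first coordinate, and is therefore constant.
\end{proof}

\section{Relations among translates of cocycles}\label{seccoc}

Let $V$ be the group of measurable maps $\rho:Z\to S^1$ modulo the coboundaries
$\xi(y+\alpha)/\xi(y)$, written additively. The group $Z$ acts on $V$ by
translations $U^z$, and $U^\alpha$ is the identity. Let $C\le V$ consist of the
classes of constants, and let $V^\circ\le V$ consist of the classes fixed by
$Z^\circ$. Coboundaries, and their constant multiples, form Borel subgroups of
$L^2(Z,S^1)$, so the sets considered below are Borel. Our goal is the following.

\begin{prop}[Only trivial relations]\label{coc}
Put $p_0=0$ and let $v_0,\dots,v_k\in V$. If $\sum_{i=0}^kU^{\phi(p_i)}v_i=0$ for
all $\phi$ in a set $\Sigma$ with $\Theta(\Sigma)>0$, then $v_0,\dots,v_k\in C$.
\end{prop}

\subsection{Classes fixed by many translations}
Part (b) below uses the group introduced by Conze and Lesigne \cite{CL}; compare
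\cite[Appendix C]{HK}.

\begin{lemma}\label{stab}
Let $b$ be a nonzero integer, and let $B\subseteq Z$ satisfy $\theta(B)>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $v\in V$ and $U^{bt}v$ is constant for $t\in B$, then $v\in C$.
\item If $v\in V^\circ$ and $U^{bt}v+C$ is constant for $t\in B$, then $v\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\rho$ represent $v$, and let $\rho'$ represent the constant value. An
ergodic component $X$ of the extension of $Z$ by $(\rho,\overline{\rho'})$ carries
unimodular functions with $Tf=\rho f$ and $Tg=\overline{\rho'}g$. For each $t\in B$
there is $\xi:Z\to S^1$ such that $(\xi g)\otimes f$ is invariant for
$\mu_{(0,bt)}$. It correlates with $(\chi g)\otimes f$ for some character $\chi$ of
$Z$. There are only countably many $\chi$, so by Lemma~\ref{pair} the function $f$
correlates with an eigenfunction $f'$, say $Tf'=\lambda f'$. Then
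$\xi'=E(f\overline{f'}\mid Z)$ is nonzero and $T\xi'=\overline\lambda\rho\,\xi'$.
Its modulus is constant, so $v\in C$.

(b) For each $z\in Z$, part (a) applies to $(U^z-1)v$ and puts it in $C$. So if
$\rho$ represents $v$, then for each $z$ there are $\lambda\in S^1$ and
$\xi:Z\to S^1$ with
$$
\rho(y+z)=\lambda\,\rho(y)\,\xi(y+\alpha)/\xi(y).
$$
These triples $(z,\lambda,\xi)$ form a closed subgroup of the Polish group
$S^1\times(Z\ltimes L^2(Z,S^1))$, and this subgroup maps onto $Z$. By the open
mapping theorem, every $z$ in some neighborhood of $0$ has a triple with
$|\lambda_z-1|<1/3$ and $\|\xi_z-1\|_2<1/3$. The neighborhood contains a closed
subgroup $Z'$ such that $Z/Z'$ is a Lie group.

For $z,z'\in Z'$, the function $\xi_z(y)\xi_{z'}(y+z)/\xi_{z+z'}(y)$ is an
eigenfunction with eigenvalue $\lambda_{z+z'}/(\lambda_z\lambda_{z'})$. Its
distance from $1$ is less than $1$, so it has nonzero integral and the eigenvalue
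is $1$. Thus $z\mapsto\lambda_z$ is a homomorphism from $Z'$ into a short arc, and
is trivial. This means that $Z'$ fixes $v$. Since $Z'+Z^\circ$ is open and
$\Z\alpha$ is dense, all of $Z$ fixes $v$, and (a) applies.
\end{proof}

\subsection{From a relation to unipotence}
Let $\mathcal R$ be the group ring of $\PP/\Z$, and write $[q]$ for the element
given by $q\in\PP$. This is a ring of Laurent polynomials in $d$ variables over
$\Z$. The next proof isolates a dominant term by means of an absolute value, a
familiar device in algebraic dynamics (see \cite{Sc}).

\begin{lemma}\label{dominant}
Let $q_1,\dots,q_r\in\PP$ have pairwise differences of degree at least $2$. Suppose
that elements $v_i$ of an $\mathcal R$-module satisfy $\sum_i[q_i(x+m)]v_i=0$ for
infinitely many $m\in\Z$. Then there are $c,s\ge1$ with $([cx]-1)^sv_i=0$ for all
$i$.
\end{lemma}

\begin{proof}
Consider the matrix $([q_i(x+m)])_{m,i}$, whose rows are indexed by these $m$. By
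Cramer's rule, the ideal $J$ generated by its $r\times r$ minors annihilates every
$v_i$. Since $\mathcal R$ is Noetherian, the radical of $J$ is an intersection of
finitely many primes. So it suffices to show that $[x]$ is a root of unity modulo
each prime $\mathfrak p\supseteq J$.

Suppose not. By Kronecker's theorem, or trivially if $[x]$ is transcendental, the
fraction field of $\mathcal R/\mathfrak p$ has an absolute value with $|[x]|\ne1$.
Extend $\ell(q)=\log|[q]|$ linearly to real polynomials of degree at most $d$. Then
$\ell(1)=0$ and $\ell(x)\ne0$. For $q=q_i-q_j$ with $i\ne j$,
$$
\ell(q(x+m))=\ell(x)q'(m)+\ell(x^2)q''(m)/2+\cdots
$$
is therefore a nonconstant polynomial in $m$. So in any nontrivial linear
combination of the columns, a single term dominates when $|m|$ is large. The
columns are thus linearly independent modulo $\mathfrak p$, contrary to
$J\subseteq\mathfrak p$.
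\end{proof}

\subsection{Unipotent classes are constant}

\begin{lemma}\label{venn}
Let $v\in V^\circ$ and $c,s\ge1$. If $(U^{ct}-1)^sv=0$ for $\theta$-almost every
$t$, then $v\in C$.
\end{lemma}

\begin{proof}
Put $D=2s^2$ and $b=c\cdot s!$. We claim that for independent $t_0,\dots,t_D$ with
distribution $\theta$, almost surely
\begin{equation}\label{prod}
\prod_{l=1}^D(U^{bt_l}-U^{bt_0})\,v=0 .
\end{equation}
This suffices. Indeed, if $v\in V^\circ\setminus C$, then by Lemma~\ref{stab}(b),
for every $t_0$ and almost every $t_1$ we have
$(U^{bt_1}-U^{bt_0})v\in V^\circ\setminus C$. Repeating this $D$ times contradicts
\eqref{prod}.

To prove the claim, take independent uniformly random subsets $A_0,\dots,A_D$ of
$\{1,\dots,N\}$. The Venn diagram of $A_0\triangle A_1,\dots,A_0\triangle A_D$ has
cells $B_a$, $a\in\{0,1\}^D$, and is independent of $A_0$. So switching membership
in $A_0$ on any prescribed family of cells gives a uniformly random set. Switching
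on the cells with $a_l=1$ gives $A_l$. The cells are disjoint, so their effects on
$\sum_{i\in A_0}n_i\alpha$ add up.

Pass to a limit in distribution along a subsequence of the one defining $\Theta$.
We obtain random elements $t_0$ and $w_a$ of $Z$ such that $t_0+\sum_{a\in I}w_a$
has distribution $\theta$ for every $I\subseteq\{0,1\}^D$. Moreover, $t_0$ and the
elements $t_l=t_0+\sum_{a_l=1}w_a$ are independent.

Work in the commutative ring $\Z[Z]/\mathrm{Ann}(v)$, and put $\eta=U^{ct_0}$ and
$u_a=U^{cw_a}$. Almost surely
\begin{equation}\label{cube}
\Big(1-\eta\prod_{a\in I}u_a\Big)^s=0\qquad\text{for every }I .
\end{equation}
Since $\eta(1-u_a)=(1-\eta u_a)-(1-\eta)$, we get $(1-u_a)^{2s}=0$. For distinct
cells $a(1),\dots,a(s)$, we also have
$$
\prod_{j=1}^s(1-u_{a(j)}^j)
=\sum_{i=0}^s\binom si(-\eta)^i\prod_{j=1}^s(u_{a(j)}^i-u_{a(j)}^j)=0 .
$$
The first equality holds because the terms with $i\ge1$ vanish. For the second,
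expand the product and sum over $i$, which gives a combination of the expressions
\eqref{cube}.

Thus the elements $x_a=1-u_a^{s!}$ satisfy $x_a^{2s}=0$, and a product of $s$ of
them with distinct indices is zero. By the pigeonhole principle, every monomial of
degree $D$ in the $x_a$ vanishes. Each $U^{bt_l}-U^{bt_0}$ lies in the ideal
generated by the $x_a$, and \eqref{prod} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{coc}]
Let $i\ge1$. By Lemma~\ref{law}(i) and Fubini's theorem, $U^yv_i$ is constant for
$y$ in a subset of $Z^\circ$ of positive Haar measure. By Steinhaus' theorem, the
stabilizer of $v_i$ in $Z^\circ$ is open, so it is all of $Z^\circ$. Hence
$v_1,\dots,v_k\in V^\circ$, and the relation gives $v_0\in V^\circ$. (If $Z$ is
connected, Lemma~\ref{stab}(a) already finishes the proof.)

Each $\phi$ makes $V$ an $\mathcal R$-module, with $[q]$ acting as $U^{\phi(q)}$.
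By Lemma~\ref{law}(ii), for almost every $\phi\in\Sigma$ we have
$\sum_i[p_i(x+m)]v_i=0$ for infinitely many $m$. By independence, at most one pair
of indices $0\le i<j\le k$ has $p_j-p_i$ of degree one. If there is such a pair,
with slope $a$, combine its two terms into $[p_i(x+m)](v_i+[ax]v_j)$.

Now apply Lemma~\ref{dominant}. For each index $l$ outside the pair, there are
$c,s\ge1$ such that $(U^{ct}-1)^sv_l=0$ on a set of $t$ of positive
$\theta$-measure, as there are only countably many choices of $c$ and $s$. The set
of all such $t$ is invariant under $\alpha$, so it has full measure by
Lemma~\ref{law}(iii). Lemma~\ref{venn} gives $v_l\in C$.

If the exceptional pair exists, the relation now gives $v_i+U^{at}v_j\in C$ for
$\phi\in\Sigma$. Then $v_j\in C$ by Lemma~\ref{stab}(b), and so $v_i\in C$.
\end{proof}

\section{The characteristic factor for independent polynomials}\label{secchar}

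\subsection{Ergodicity of the limiting joinings}
For $\phi,\phi'\in\Omega$ put
$$
z(\phi,\phi')=\big(\phi(p_1),\dots,\phi(p_k),\phi'(p_1),\dots,\phi'(p_k)\big)\in Z^{2k}.
$$

\begin{prop}\label{erg}
Let $X$ be ergodic and normal, with Kronecker factor $Z$. For every limit law
$\Theta$, the joining $\mu_{z(\phi,\phi')}$ is ergodic for
$\Theta\times\Theta$-almost every $(\phi,\phi')$.
\end{prop}

\begin{proof}
Write $X^+=Z\times_\rho G$ and $z=z(\phi,\phi')$. By Lemma~\ref{pair}, almost
surely all twofold marginals of $\mu_z$ are ergodic. Here we take $q=p_j-p_i$ for
two coordinates in the same half of $z$, and otherwise fix $\phi'$ and take
$q=p_j$.

Suppose that these marginals are ergodic but $\mu_z$ is not. By \ref{inv} and
\ref{Mackey}, the cocycle $y\mapsto(\rho(y+z_i))_{i\le2k}$ is cohomologous to one
with values in a proper closed subgroup $\Gamma<G^{2k}$, and $\Gamma$ projects onto
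every pair of coordinates. Choose a minimal set $I$ of coordinates for which the
projection $\Gamma_I$ is not $G^I$. Then $|I|\ge3$. Given distinct $i,j,j'\in I$,
minimality provides elements of $\Gamma_I$ supported on $\{i,j\}$ and on
$\{i,j'\}$, with arbitrary $i$-th coordinates. Their commutator is supported on
$\{i\}$. So $\Gamma_I\supseteq[G,G]^I$, and some nontrivial character
$(\chi_1,\dots,\chi_{2k})$ of $G^{2k}$ is trivial on $\Gamma$. Writing $v_i\in V$
for the class of $\chi_i\circ\rho$, we obtain
\begin{equation}\label{rel}
\sum_{i=1}^{2k}U^{z_i}v_i=0 .
\end{equation}

There are countably many characters, so it remains to show that for each nontrivial
one, \eqref{rel} has probability zero. By symmetry, assume $\chi_i\ne1$ for some
$i\le k$. Then $v_i\notin C$, since otherwise some function $\xi(y)\chi_i(g)$ would
be an eigenfunction not measurable with respect to $Z$. Fix $\phi'$, and let $v_0$
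be the sum of the last $k$ terms of \eqref{rel}. By Proposition~\ref{coc},
\eqref{rel} fails for almost every $\phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{char}}
The hypothesis on $f_j$ says that $\E_{h\le H}T^{rh}f_j\to0$ almost everywhere for
every $r\ge1$. This passes to almost every ergodic component and to extensions. By
\ref{normal}, we may therefore assume that $X$ is ergodic and normal. We may also
assume $|\psi|,|f_i|\le1$. By Proposition~\ref{PET}, we may assume that all $f_i$
are measurable with respect to the maximal distal factor $Y$. Put
$\Pi_n=\prod_iT^{p_i(n)}f_i$.

We claim that if $E(f_i\mid Z)=0$ for some $i$, then
\begin{equation}\label{null}
\E_{n,n'\in F_N}|\inner{\Pi_n}{\Pi_{n'}}|\to0 .
\end{equation}
The inner product is the integral of
$f=f_1\otimes\dots\otimes f_k\otimes\overline{f_1}\otimes\dots\otimes\overline{f_k}$
against an off-diagonal joining $\lambda_{n,n'}$ of $2k$ copies of $Y$. Such
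joinings lie in a compact metrizable space of joinings, on which integration of $f$
is continuous.

Suppose that $(\phi_n,\phi_{n'})\to(\phi,\phi')$ along some sequence of pairs, and
that $\mu_z$ is ergodic for $z=z(\phi,\phi')$. Every limit point of
$\lambda_{n,n'}$ agrees with $\mu_z$ on $Z^{2k}$. By \ref{lift}, this agreement
persists through each isometric extension in the tower \ref{FZ}. It also persists
through inverse limits. Hence $\inner{\Pi_n}{\Pi_{n'}}\to\int f\,d\mu_z=0$ along
the sequence.

It follows from Proposition~\ref{erg} that for each $\delta>0$ the closure of
$\{(\phi_n,\phi_{n'}):|\inner{\Pi_n}{\Pi_{n'}}|\ge\delta\}$ is
$\Theta\times\Theta$-null, for every limit law $\Theta$. The portmanteau theorem
gives \eqref{null}.

The average in \eqref{null} bounds $\|\E_{n\in F_N}\psi(n)\Pi_n\|_2^2$, so we may
replace each $f_i$ by $E(f_i\mid Z)$. Approximating the functions one at a time, we
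may assume that each $f_i$ is a character of $Z$, with eigenvalue $e(\beta_i)$, and
that $\beta_j$ is irrational. The norm in question is then
$|\E_{n\in F_N}\psi(n)e(\sum_i\beta_ip_i(n))|$. By independence and
Lemma~\ref{weyl}, it tends to $0$. \qed

\section{Application to large intersections}\label{secapp}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $\varepsilon\le\mu(A)^{k+1}$. Let $f=E(\ind A\mid\Krat(X))$, and let
$f_r$ be the projection of $\ind A$ to the $T^r$-invariant functions. Choose $r$
with $\|f-f_r\|_2\le\varepsilon/(2k)$, and put $R=r\cdot d!$. Since $p_i(0)=0$ and
$d!\,p_i\in\Z[x]$, the condition $R\mid n$ implies $r\mid p_i(n)$ for all $i$. For
such $n$, Jensen's inequality gives
\begin{equation}\label{low}
\int\ind A\prod_{i=1}^kT^{-p_i(n)}f\,d\mu
\ge\int f_r^{k+1}d\mu-\frac\varepsilon2\ge\mu(A)^{k+1}-\frac\varepsilon2 .
\end{equation}

Next, $\E_{n\in F_N}\ind{R\mid n}\ge2^{-R^2}$ for every $N$. To see this, reserve
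$R$ of the generators $n_1,\dots,n_N$ from each residue class modulo $R$, or the
whole class if it has fewer. However the other generators are chosen, the reserved
ones can be chosen so that each class is used a multiple of $R$ times.

Let $a(n)$ be the measure appearing in \eqref{S}. For $n\ge1$,
$$
\ind{S_\varepsilon}(n)\ge\ind{R\mid n}\big(a(n)-\mu(A)^{k+1}+\varepsilon\big),
$$
and the term $n=0$ has weight $2^{-N}$ in $F_N$. Apply Theorem~\ref{char} to the
polynomials $-p_i$, with $\psi(n)=\ind{R\mid n}$. It allows us to replace $a(n)$ by
the left side of \eqref{low} when averaging. Therefore
\[
\liminf_{N\to\infty}\E_{n\in F_N}\ind{S_\varepsilon}(n)
\ge\frac\varepsilon2\,2^{-R^2}>0 .\qedhere
\]
\end{proof}

This lower bound does not depend on the generating sequence. As in \cite{HS},
Furstenberg's correspondence principle transfers the theorem to sets of integers of
positive upper density.

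\begin{thebibliography}{99}

\bibitem{ABB} E. Ackelsberg, V. Bergelson and A. Best, \emph{Multiple recurrence
and large intersections for abelian group actions}, Discrete Anal. (2021), Paper
No. 18.

\bibitem{Be} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems
\textbf{7} (1987), 337--349.

\bibitem{BHK} V. Bergelson, B. Host and B. Kra, \emph{Multiple recurrence and
nilsequences}, Invent. Math. \textbf{160} (2005), 261--303.

\bibitem{BL} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der
Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996),
725--753.

\bibitem{BM} V. Bergelson and R. McCutcheon, \emph{An ergodic IP polynomial
Szemer\'edi theorem}, Mem. Amer. Math. Soc. \textbf{146} (2000), no. 695.

\bibitem{BZ} V. Bergelson and R. Zelada, \emph{Sets of large values of polynomial
multi-correlation functions}, arXiv:2605.23050.

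\bibitem{CL} J.-P. Conze and E. Lesigne, \emph{Sur un th\'eor\`eme ergodique pour
des mesures diagonales}, C. R. Acad. Sci. Paris S\'er. I \textbf{306} (1988),
491--493.

\bibitem{Fr} N. Frantzikinakis, \emph{Joint ergodicity of sequences}, Adv. Math.
\textbf{417} (2023); arXiv:2102.09967.

\bibitem{FK05} N. Frantzikinakis and B. Kra, \emph{Polynomial averages converge to
the product of integrals}, Israel J. Math. \textbf{148} (2005), 267--276.

\bibitem{FK06} N. Frantzikinakis and B. Kra, \emph{Ergodic averages for independent
polynomials and applications}, J. London Math. Soc. (2) \textbf{74} (2006),
131--142.

\bibitem{Fu77} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a
theorem of Szemer\'edi on arithmetic progressions}, J. Anal. Math. \textbf{31}
(1977), 204--256.

\bibitem{FW} H. Furstenberg and B. Weiss, \emph{A mean ergodic theorem for
$(1/N)\sum_{n=1}^Nf(T^nx)g(T^{n^2}x)$}, in Convergence in ergodic theory and
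probability, de Gruyter, Berlin, 1996, 193--227.

\bibitem{Gl} E. Glasner, \emph{Ergodic theory via joinings}, Math. Surveys Monogr.
101, Amer. Math. Soc., 2003.

\bibitem{HS} B. Holikov and O. Shalom, \emph{$\IPr$-polynomial recurrence and large
intersections}, arXiv:2607.09358.

\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and
nilmanifolds}, Ann. of Math. (2) \textbf{161} (2005), 397--488.

\bibitem{KS} B. Kra and O. Shalom, \emph{Ergodic averages and the large
intersection property along IP sets}, arXiv:2506.17771.

\bibitem{Le} A. Leibman, \emph{Pointwise convergence of ergodic averages for
polynomial sequences of translations on a nilmanifold}, Ergodic Theory Dynam.
Systems \textbf{25} (2005), 201--213.

\bibitem{Sc} K. Schmidt, \emph{Dynamical systems of algebraic origin}, Progr. Math.
128, Birkh\"auser, Basel, 1995.

\bibitem{Zi} R. J. Zimmer, \emph{Ergodic actions with generalized discrete
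spectrum}, Illinois J. Math. \textbf{20} (1976), 555--588.

\end{thebibliography}

\end{document}
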